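\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Exp}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Intrinsic Volumes of Space-Filling Zonotopes]{On the isoperimetry for space-filling zonotopes:\\ from Unimodular Systems to the Permutohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the convex bodies of given volume that tile $\R^3$ by translations, the regular truncated octahedron has the least mean width and the least surface area. All these tiles are zonotopes. We study the corresponding problem for space-filling zonotopes in $\R^n$. We prove that the regular permutohedron is the unique minimizer of the mean width in every dimension and, more generally, of the $k$-th intrinsic volume for $1\le k\le n^\alpha$, where $\alpha>0$ is an absolute constant. Some restriction on $k$ is necessary. We reduce the problem to a determinant inequality for unimodular systems, whose remainder term measures how far a system is from being graphic, and we derive this inequality from Seymour's decomposition theorem. The case $k=1$ then follows from the Cauchy--Binet identity. For $k\ge2$ we combine the remainder term with a probabilistic comparison argument.
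\end{abstract}

\maketitle

\section{Introduction}

\subsection{On isoperimetric problems for space-filling zonotopes}

The intrinsic volumes of a zonotope $Z=[0,z_1]+\dots+[0,z_m]$ in $\R^n$ are given by
\begin{equation}\label{eq:Vk}
V_k(Z)=\sum_{e_1<\dots<e_k}|z_{e_1}\wedge\dots\wedge z_{e_k}|,
\end{equation}
see \cite[Section 5.3]{Sch}. Thus $V_n=\vol$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is proportional to the mean width. An $n$-dimensional zonotope is \emph{space-filling} if its translates tile $\R^n$. The isoperimetric problem for these tiles asks which of them has the least $V_k$ for a given volume.

For $n\le3$ every convex translative tile is a zonotope, and the answer is known. In the plane it is the regular hexagon. For $n=3$ it is the regular truncated octahedron. This was proved for $k=1$ by L\'angi \cite{La}. For $k=2$ it was conjectured by Bezdek \cite{Be} and recently proved by Hales and Song \cite{HS} and, independently, by Cesaroni and Novaga \cite{CN}.

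In higher dimensions, Jo\'os and L\'angi \cite{JL} minimized the intrinsic volumes of zonotopes with $n+1$ generators, and rhombic and elongated zonotopes are also treated in \cite{HS}. Novaga and Song studied the surface area of general parallelohedra for $n=4$ \cite{NS1} and for $n\to\infty$ \cite{NS2}. We know of no earlier determination of the minimizer among all space-filling zonotopes when $n\ge4$ and $k\le n-2$. One obstacle is that, from dimension $4$ on, these tiles are no longer degenerations of a single combinatorial type.

The analog of the hexagon and the truncated octahedron is the \emph{regular permutohedron}
\[
P_n=\frac{\sqrt2}{n+1}\sum_{1\le v<w\le n+1}[0,\eps_v-\eps_w],
\]
where $\eps_1,\dots,\eps_{n+1}$ are orthonormal. It is scaled so that $V_1(P_n)=n$. We refer to
\begin{equation}\label{eq:main}
\frac{V_k(Z)}{\vol(Z)^{k/n}}\ \ge\ \frac{V_k(P_n)}{\vol(P_n)^{k/n}}
\end{equation}
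as the \emph{Permutohedron inequality}. The results of this paper are as follows.

\begin{enumerate}[(i)]
\item Every unimodular system of rank $n$ can be realized by unit vectors so that its bases have Gram determinant at least $(n+1)2^{-n}e^{cb}$. Here $c>0$ is absolute, and the integer $b$ measures how far the realization is from that of a graph. See Theorem~\ref{thm:structure}.

\item For $k=1$ and every $n\ge 2$, inequality \eqref{eq:main} holds for all space-filling zonotopes, with equality only for regular permutohedra. See Theorem~\ref{thm:k=1}.

\item Our main result is that the same is true for all $1\le k\le n^\alpha$, where $\alpha>0$ is an absolute constant. In particular, for each fixed $k$ the problem is solved in all sufficiently large dimensions. See Theorem~\ref{thm:main}.
\end{enumerate}

Inequality \eqref{eq:main} fails for $k=n-1$ in infinitely many dimensions, see Remark~\ref{rem:surface}. We do not optimize $\alpha$, and we do not determine where the transition occurs. We also make no claim about parallelohedra that are not zonotopes.

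\subsection{Bases of regular matroids}

Up to scaling, the generators of a space-filling zonotope form a unimodular system, so they represent a regular matroid. For such a system the absolute values of the maximal minors are proportional to their squares, and the Cauchy--Binet identity turns the volume into a single determinant. This passage from absolute values to squares is used for zonotopes in \cite{HS,Sko} and, together with Hadamard's inequality, in \cite[Section 7]{ADS}. It links our problem with counting bases.

Grimmett \cite{Gr} showed that a graph with $n+1$ vertices and $m$ edges has at most $(2m/n)^n/(n+1)$ spanning trees. Van der Pol, Walsh and Wigal \cite[Section 7.4]{PWW} asked for extremal results of this kind in larger classes of matroids. Zhang \cite{Zh} recently proved the sharp weighted bound, with its equality case, for binary matroids without a Fano minor. This class contains the regular matroids.

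If the factor $e^{cb}$ is dropped, then (i) recovers the regular case of Zhang's inequality. Conversely, (ii) can be deduced from that inequality, see Remark~\ref{rem:Zhang}. The additional information in (i) is the structure of the nearly extremal systems, and this is what (iii) requires. Our proofs do not use \cite{Zh}.

\section{Definitions and notations}

We write $[n]=\{1,\dots,n\}$, and we denote the operator and Frobenius norms by $\|\cdot\|$ and $\|\cdot\|_F$. The number $|y_1\wedge\dots\wedge y_k|$ is the square root of the Gram determinant of $y_1,\dots,y_k$. We will use the following consequence of the Aleksandrov--Fenchel inequality, due to Chevet \cite{Ch} and McMullen \cite{M2}: for every convex body $K$, the sequence $j!\,V_j(K)$ is log-concave in $j$.

A \emph{unimodular system of rank $n$} is a finite set $A$ of nonzero, pairwise non-parallel vectors spanning an $n$-dimensional real vector space $V$, such that all bases contained in $A$ have the same determinant up to sign. We consider systems up to linear isomorphism and sign changes. If a construction produces zero or repeated vectors, we discard them. The matroids of unimodular systems are exactly the simple regular matroids, and the matroid determines the system \cite[Section 6.6]{Ox}. By a theorem of Shephard \cite{Sh} and McMullen \cite{M1}, a zonotope with pairwise non-parallel generators is space-filling if and only if suitable positive multiples of its generators form a unimodular system.

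There are three basic examples.
\begin{enumerate}[(a)]
\item The \emph{graphic} system of a connected graph on $[n+1]$ consists of the vectors $(\eps_v-\eps_w)/\sqrt2$, where $vw$ is an edge.
\item The \emph{cographic} system of a connected oriented graph consists of the edge coordinates, viewed as linear functionals on the space of flows. The functional of an edge vanishes exactly when the edge is a bridge.
\item The system $R_{10}$ consists of the vectors $\eps_v+\eps_w$ with $1\le v<w\le5$. Its bases have determinant $\pm2$.
\end{enumerate}

We need Seymour's decomposition theorem \cite{Se} in vector form, see \cite[Chapter 13]{Ox} and \cite{DG}.

\begin{thm}[Seymour]\label{thm:Seymour}
Let $A\subset V$ be a unimodular system that is not graphic, cographic, or $R_{10}$. Then there are unimodular systems $A_1,A_2$, spanning subspaces $V_1,V_2$ with $V_1+V_2=V$, such that:
\begin{enumerate}[(a)]
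\item $A_1\cup A_2$ is unimodular and contains $A$;
\item $S=V_1\cap V_2$ has dimension $s\le2$, and $\dim V_i>s$ for $i=1,2$;
\item $A_1\cap A_2$ spans $S$, and for $s=2$ it consists of three vectors with sum zero.
\end{enumerate}
\end{thm}

The cases $s=0,1,2$ are the $1$-, $2$- and $3$-sums of matroids, with the connecting elements kept. The inequalities $\dim V_i>s$ hold because the matroid of $A$ is simple.

A \emph{unit realization} of $A$ is a scalar product on $V$ in which all vectors of $A$ have length $1$. All bases in $A$ then have the same Gram determinant $D$, and we call
\[
N=2^nD
\]
the \emph{value} of the realization. Restricting to a subsystem of the same rank does not change the value.

The realization of a graphic system given in example (a) is called \emph{standard}. Its value is $n+1$. For $R_{10}$ we use the quadratic form $\frac23|y-\bar y|^2+\frac14|\bar y|^2$, where $\bar y$ is the orthogonal projection of $y\in\R^5$ onto the line spanned by $(1,\dots,1)$. This is a unit realization with
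\begin{equation}\label{eq:R10}
D=4\cdot\Bigl(\frac23\Bigr)^4\cdot\frac14=\frac{16}{81},\qquad N=\frac{512}{81}>6.
\end{equation}

\section{Unit realizations of cographic systems}

In this section we show that cographic systems have unit realizations whose value grows exponentially with the rank.

We first check that unit realizations exist. Consider a connected graph without bridges. For each subgraph with all degrees even, fix an Eulerian orientation. A uniformly random such subgraph gives a random flow $y$ with entries in $\{0,\pm1\}$, and each entry is nonzero with probability $1/2$. These flows include an orientation of every cycle, so they span the flow space. Hence
\[
\langle a,a'\rangle=2\,\Exp\bigl(a(y)a'(y)\bigr)
\]
is a unit realization. The positive semidefinite forms that equal $1$ on a given system form a compact set, so there is a unit realization of largest value. Let $N_n$ be the infimum of these largest values over all cographic systems of rank $n$.

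For $n\ge2$ it suffices to consider cubic graphs without bridges, where multiple edges are allowed. Indeed, vertices of degree $2$ can be suppressed. At a vertex of degree at least $4$, the outflows along the half-edges are nonzero functionals, so two of them have a nonzero sum. Move these two half-edges to a new vertex, and join it to the old one by a new edge. This adds a nonzero vector to the system and preserves the rank. The process ends with a cubic bridgeless graph, which has $2n-2$ vertices, $3n-3$ edges, and no loops.

\subsection{Explicit realizations for $n\le5$}

\begin{lemma}\label{lem:small}
We have $N_4\ge 81/16$ and $N_5>6.45$.
\end{lemma}

\begin{proof}
For $n=2$ the graph consists of three parallel edges, and $N_2=3$. Let $n\ge3$, and suppose that the graph has a cycle of length $2$ or $3$. Take a shortest cycle and contract it. The remaining edges give a cographic system of rank $n-1$, spanning a hyperplane $V'\subset V$. Choose a unit realization of it with largest value.

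The vectors of the contracted cycle have the form $a-q_i$, where $a\notin V'$ and the points $q_i\in V'$ are the vertices of a unit segment or of a unit equilateral triangle. Extend the scalar product so that $a$ lies above the center of this figure, at distance $1$ from its vertices. The squared height is $3/4$ or $2/3$. Thus we obtain a unit realization of value at least $\frac43N_{n-1}$.

This covers all graphs with $n=3$, so $N_3\ge4$. The only connected simple triangle-free cubic graphs on $6$ or $8$ vertices are $K_{3,3}$, the cube, and the Wagner graph \cite{RW}.

The first two are edge-transitive. Suppose that such a graph has $m$ edges and $\tau$ spanning trees, and give its flow space the scalar product inherited from $\R^m$. In the dual scalar product all edge functionals have squared length $n/m$, and by the Cauchy--Binet identity their bases have Gram determinant $1/\tau$. Rescaling gives a unit realization of value $(2m/n)^n/\tau$. For $K_{3,3}$ this is $(9/2)^4/81=81/16$. For the cube it is $(24/5)^5/384>6.6$.

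The Wagner graph is an $8$-cycle with its four long diagonals. Let $a_i$, with $i$ taken modulo $8$, be the functionals of the cycle edges. Their defining relations say that $a_i+a_{i+4}$ does not depend on $i$, and the diagonals give the vectors $a_i-a_{i-1}$. Write $a_i=h+y_i$ with $y_{i+4}=-y_i$, and define a scalar product by
\[
|h|^2=\tfrac13,\quad \langle h,y_i\rangle=0,\quad |y_i|^2=\tfrac23,\quad \langle y_i,y_{i+1}\rangle=\tfrac16,\quad \langle y_i,y_{i+2}\rangle=0.
\]
The Gram matrix of $y_0,\dots,y_3$ has the eigenvalues $\frac23\pm\frac{\sqrt2}6$, each twice. So the form is positive definite, and it is a unit realization. The basis $a_0,\dots,a_4$ has Gram determinant $4|h|^2(7/18)^2=49/243$, which gives the value $1568/243>6.45$.

Therefore $N_4\ge\min\{16/3,\,81/16\}$ and $N_5\ge\min\{27/4,\,6.6,\,1568/243\}$.
\end{proof}

\subsection{Reduction of the rank}

\begin{lemma}\label{lem:step}
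For $n\ge3$ we have
\[
N_n\ \ge\ \frac32\Bigl(1+\frac1{3(n-1)}\Bigr)^{-(n-2)}N_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the cographic system of rank $n$ of a cubic bridgeless graph. Take a unit realization with largest Gram determinant $D$. The Lagrange conditions for this maximum give real numbers $x_a$, not necessarily positive, with
\[
\sum_{a\in A}x_a\,aa^\top=I.
\]
Taking traces gives $\sum_a x_a=n$. Since $|A|\le3n-3$, some $a_0\in A$ has $x_{a_0}\ge n/(3n-3)$.

Let $\bar a$ be the projection of $a$ onto $a_0^\perp$. The vectors $\bar a$ with $a\ne a_0$ are nonzero. They form a cographic system of rank $n-1$, obtained by deleting an edge, and its bases have Gram determinant $D$. Describe a best unit realization of this system by a positive definite operator $Q$ on $a_0^\perp$. Then $\langle Q\bar a,\bar a\rangle=1$ for $a\ne a_0$, and so
\[
2^{n-1}D\det Q\ge N_{n-1},\qquad \tr Q=\sum_{a\ne a_0}x_a\langle Q\bar a,\bar a\rangle=n-x_{a_0}.
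\]

Since the graph is cubic, $a_0$ belongs to a triple of unit vectors with $a_0\pm a_1\pm a_2=0$. Hence $|\bar a_1|^2=3/4$, and the diagonal entry of $Q$ in the direction of $\bar a_1$ is $4/3$. Hadamard's inequality and the inequality of arithmetic and geometric means give
\[
\det Q\le\frac43\Bigl(\frac{n-x_{a_0}-4/3}{n-2}\Bigr)^{n-2}\le\frac43\Bigl(1+\frac1{3(n-1)}\Bigr)^{n-2}.
\]
The claim follows from $2^nD\ge 2N_{n-1}/\det Q$.
\end{proof}

\begin{cor}\label{cor:cographic}
There is $c_0>0$ such that $N_n\ge(n+1)e^{c_0(n+1)}$ for all $n\ge4$.
\end{cor}

\begin{proof}
Put $\rho_n=\log(N_n/(n+1))$. Lemma~\ref{lem:small} gives $\rho_4>0$ and $\rho_5>0.07$. As $\log\frac32-\frac13>0.072$, Lemma~\ref{lem:step} gives
\[
\rho_n-\rho_{n-1}\ge0.072+\frac1{3(n-1)}-\frac1n.
\]
For $n=6,7,8$ the right-hand sides are negative and their sum exceeds $-0.05$. For $n=9$ the right-hand side is positive, and for $n\ge10$ it exceeds $0.005$. Thus all $\rho_n$ with $n\ge4$ are positive, and they grow at least linearly.
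\end{proof}

\section{Reduction to almost graphic systems}

We now quantify the distance of a unit realization from a standard one. Let $A\subset V$ have rank $n$. A \emph{realization of defect $0$} is the standard realization of a graphic system.

For an integer $b\ge1$, a \emph{realization of defect $b$} consists of a unit realization, an isometric embedding of $V$ in a Euclidean space $\EE$, and an orthonormal family $(\eps_v)_{v\in W}$ in $\EE$, whose members we call \emph{markers}. We require that
\[
\dim\EE\le n+1+b,\qquad |W|=\max\{n+1-b,\,0\},
\]
and that each $a\in A$ is of one of two kinds:
\begin{enumerate}[(a)]
\item $a$ is an \emph{edge}, that is, $a=\pm(\eps_v-\eps_w)/\sqrt2$ with $v,w\in W$;
\item $a$ is \emph{exceptional}, that is, its projection onto the span of the markers is $0$ or $\pm\eps_v/\sqrt2$ for some $v\in W$.
\end{enumerate}
A standard realization satisfies these requirements with $b=0$ and has no exceptional vectors. Discarding markers preserves the alternative (a) or (b).

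\begin{thm}\label{thm:structure}
There is an absolute constant $c>0$ such that every unimodular system of rank $n$ has a realization of some defect $b\ge0$ whose value satisfies
\[
N\ge(n+1)\,e^{cb}.
\]
\end{thm}

\begin{proof}
Choose $c>0$ with $c\le c_0$, $6e^{6c}\le512/81$ and $e^{5c}\le16/15$. We use induction on $n$.

For a graphic system take $b=0$. This includes all systems of rank at most $3$. For a cographic system of rank $n\ge4$ and for $R_{10}$, take $b=n+1$, $\EE=V$ and no markers. The bound then follows from Corollary~\ref{cor:cographic} and \eqref{eq:R10}.

In the remaining case let $A_1,A_2,S,s$ be as in Theorem~\ref{thm:Seymour}. The ranks satisfy $n=n_1+n_2-s$ and $s<n_i<n$. By induction, $A_i$ has a realization of defect $b_i$ in a space $\EE_i$, with value $N^{(i)}\ge(n_i+1)e^{cb_i}$. The system $A_1\cap A_2$ has only one unit realization, and its value is $s+1$. So the two scalar products agree on $S$, and we can form the orthogonal sum
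\[
\EE=S\oplus(\EE_1\ominus S)\oplus(\EE_2\ominus S).
\]
This gives a unit realization of $A_1\cup A_2$, and hence of $A$.

Extend a basis in $A_1\cap A_2$ to bases in $A_1$ and in $A_2$. Computing the Gram determinant of their union gives $N=N^{(1)}N^{(2)}/(s+1)$. With $p=n_1-s\ge1$ and $q=n_2-s\ge1$, we have
\[
\frac{(n_1+1)(n_2+1)}{(s+1)(n+1)}=1+\frac{pq}{(s+1)(p+q+s+1)}\ge\frac{16}{15}.
\]
Therefore $N\ge(n+1)e^{cb}$ for $b=b_1+b_2+5$.

It remains to choose the markers. We have $\dim\EE\le n+2+b_1+b_2\le n+1+b$. Keep the markers in $\EE_1$ and $\EE_2$ that are orthogonal to $S$. Those from $\EE_1$ are orthogonal to all of $\EE_2$, and conversely. So they form an orthonormal family, and the alternative (a) or (b) persists. Each vector of $A_i$ is non-orthogonal to at most two markers of $\EE_i$, so at most $2s$ markers are lost on each side. At least
\[
(n_1+1-b_1)+(n_2+1-b_2)-4s\ \ge\ n+1-b
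\]
markers remain, and we discard the surplus.
\end{proof}

\section{Proof of the Permutohedron inequality \eqref{eq:main} for $k=1$}\label{sec:k=1}

The notation of this section is kept until the end of the paper. Let $Z=\sum_e[0,z_e]$ be a space-filling zonotope with pairwise non-parallel generators. As \eqref{eq:main} is invariant under scaling, we assume that $V_1(Z)=n$.

Apply Theorem~\ref{thm:structure} to the unimodular system of $Z$. We obtain unit vectors $a_e$ spanning a Euclidean space $V$, a defect $b$, and a Gram determinant $D$ with
\begin{equation}\label{eq:D}
D\ge D_0\,e^{cb},\qquad D_0=(n+1)2^{-n}.
\end{equation}
Identify $V$ isometrically with $\R^n$. Then $z_e=t_eTa_e$, where $t_e>0$ and $T$ is invertible. By the polar decomposition we may apply an orthogonal map to $Z$ and assume that $T$ is positive definite. Put
\[
x_e=|z_e|,\qquad u_e=z_e/x_e,\qquad \delta=\log\frac{\vol(P_n)}{\vol(Z)}.
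\]
Thus $\sum_ex_e=n$. We introduce the operators
\[
G=\sum_ex_e\,u_eu_e^\top,\qquad H=\sum_ex_e\,a_ea_e^\top,\qquad M=\sum_ex_e\,u_ea_e^\top
\]
on $V$, and the function $\varphi(\lambda)=\lambda-1-\log\lambda\ge0$.

\begin{lemma}\label{lem:deficit}
Let $\lambda_i(G)$ and $\lambda_i(H)$ denote the eigenvalues of $G$ and $H$. Then
\begin{align}
2\delta&\ge cb+\sum_ex_e|u_e-a_e|^2,\label{eq:def1}\\
2\delta&\ge\sum_{i=1}^n\varphi(\lambda_i(G))+\sum_{i=1}^n\varphi(\lambda_i(H)),\label{eq:def2}\\
V_j(Z)&\ge\binom nj e^{-j\delta/n}\qquad(1\le j\le n).\label{eq:def3}
\end{align}
\end{lemma}

\begin{proof}
The operator $M=T\sum_et_ea_ea_e^\top$ is a product of two positive definite operators, so its eigenvalues are positive. For each basis $B$, the numbers $\det(z_e)_{e\in B}$ and $\det(a_e)_{e\in B}=\pm\sqrt D$ have the same sign. Hence the Cauchy--Binet identity and \eqref{eq:Vk} give
\[
\det M=\sqrt D\,\vol(Z).
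\]
For $P_n$ with its standard realization we have $M=I$, so $\vol(P_n)=D_0^{-1/2}$. By \eqref{eq:D},
\begin{equation}\label{eq:detM}
\log\det M\ge\tfrac12cb-\delta.
\end{equation}

Since $\log\lambda\le\lambda-1$, we have
\[
\log\det M\le\tr M-n=-\tfrac12\sum_ex_e|u_e-a_e|^2,
\]
and \eqref{eq:def1} follows. The Cauchy--Binet identity and the Cauchy--Schwarz inequality give $(\det M)^2\le\det G\det H$. Together with \eqref{eq:detM} and $\tr G=\tr H=n$, this gives \eqref{eq:def2}.

The $j$-th elementary symmetric function of the eigenvalues of $M$ equals
\[
\sum_{e_1<\dots<e_j}\langle z_{e_1}\wedge\dots\wedge z_{e_j},\ a_{e_1}\wedge\dots\wedge a_{e_j}\rangle.
\]
By Hadamard's inequality it is at most $V_j(Z)$. By Maclaurin's inequality it is at least $\binom nj(\det M)^{j/n}$. Now \eqref{eq:detM} gives \eqref{eq:def3}.
\end{proof}

\begin{thm}[Permutohedron inequality, $k=1$]\label{thm:k=1}
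Let $n\ge2$. Every space-filling zonotope $Z\subset\R^n$ satisfies
\[
V_1(Z)\ \ge\ \frac n{\sqrt2}\,(n+1)^{1/(2n)}\vol(Z)^{1/n}.
\]
Equality holds if and only if $Z$ is similar to $P_n$.
\end{thm}

\begin{proof}
For $V_1(Z)=n$ the inequality says that $\delta\ge0$, which follows from \eqref{eq:def1}. Suppose that $\delta=0$. By \eqref{eq:def1}, the realization is standard and $u_e=a_e$ for all $e$. By \eqref{eq:def2}, $H$ is the identity on the hyperplane $V\subset\R^{n+1}$. Comparing the off-diagonal entries of $H$ with those of the projection onto $V$, we see that every pair $vw$ is an edge, with weight $2/(n+1)$. So $Z$ is a translate of $P_n$. The converse is clear.
\end{proof}

\begin{rem}\label{rem:Zhang}
Let $f(x)=\sum_B\prod_{e\in B}x_e$, where $B$ runs over the bases of a unimodular system, and let $x\ge0$ satisfy $\sum_ex_e=n$. Then $Df(x)=\det H\le1$, so Theorem~\ref{thm:structure} gives $f(x)\le2^n/(n+1)$. This is the regular case of Zhang's inequality \cite{Zh}. Conversely, $(\det M)^2\le\det G\det H$ implies $\vol(Z)^2\le f(x)$, so Zhang's inequality yields the bound in Theorem~\ref{thm:k=1}.

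Estimate \eqref{eq:def1} also gives a gap that does not depend on the dimension. If the system of $Z$ is not graphic and $V_1(Z)=V_1(P_n)$, then $\vol(Z)\le e^{-c/2}\vol(P_n)$.
\end{rem}

\section{Probabilistic proof of the Permutohedron inequality \eqref{eq:main} for $k\le n^\alpha$}

\begin{thm}[Permutohedron inequality]\label{thm:main}
There is an absolute constant $\alpha\in(0,1)$ with the following property. If $n\ge2$ and $1\le k\le n^\alpha$, then \eqref{eq:main} holds for every space-filling zonotope $Z\subset\R^n$. Equality holds if and only if $Z$ is similar to $P_n$.
\end{thm}

By Theorem~\ref{thm:k=1} we may assume that $k\ge2$. We write $X\lesssim Y$ if $X\le k^CY$ for an absolute constant $C$. We assume that $n\ge k^{1/\alpha}$, where $1/\alpha$ is large compared with the finitely many constants $C$ that occur below.

Let $e_1,e_2,\dots$ be independent random indices, each equal to $e$ with probability $x_e/n$. By \eqref{eq:Vk},
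\[
R_j(Z):=\frac{j!\,V_j(Z)}{n^j}=\Exp\,|u_{e_1}\wedge\dots\wedge u_{e_j}|\le1.
\]
Suppose that $Z$ is at least as good as $P_n$, that is,
\begin{equation}\label{eq:competitor}
R_k(Z)\le e^{-k\delta/n}R_k(P_n).
\end{equation}
We have to show that $\delta=0$. For this we pass from $R_k(Z)$ to $R_k(P_n)$ in three reductions, each with an error much smaller than $\delta/n$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:apriori}
If \eqref{eq:competitor} holds, then $\delta\le4k^2$ and
\begin{equation}\label{eq:apriori}
\|G\|+\|H\|\lesssim1,\qquad b+\sum_ex_e|u_e-a_e|^2+\|G-I\|_F^2+\|H-I\|_F^2\lesssim\delta.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\log R_j(Z)$ is concave and $R_1(Z)=1$. For $n\ge4k$, estimate \eqref{eq:def3} gives $\log R_{2k}(Z)\ge-(4k^2+2k\delta)/n$. Hence
\[
-\frac{k\delta}n\ \ge\ \log R_k(Z)\ \ge\ \frac{k-1}{2k-1}\log R_{2k}(Z)\ \ge\ -\frac{k-1}{2k-1}\cdot\frac{4k^2+2k\delta}n.
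\]
This rearranges to $\delta\le4k(k-1)$. By \eqref{eq:def2}, each eigenvalue $\lambda$ of $G$ or $H$ has $\varphi(\lambda)\le8k^2$, so $\lambda\lesssim1$. As $(\lambda-1)^2\le2\max\{1,\lambda\}^2\varphi(\lambda)$, the rest follows from \eqref{eq:def1} and \eqref{eq:def2}.
\end{proof}

The next lemma is a one-sided Taylor estimate.

\begin{lemma}\label{lem:Taylor}
Let $\Gamma$ and $\Gamma_0$ be Gram matrices of $k$ unit vectors, with $\Gamma_0$ invertible. Then
\[
\sqrt{\det\Gamma}\ \ge\ \sqrt{\det\Gamma_0}\,\Bigl(1+\tfrac12\tr\bigl(\Gamma_0^{-1}(\Gamma-\Gamma_0)\bigr)\Bigr)-5k\,\|\Gamma_0^{-1}\|^2\,\|\Gamma-\Gamma_0\|_F^2.
\]
\end{lemma}

\begin{proof}
Put $X=\Gamma_0^{-1/2}(\Gamma-\Gamma_0)\Gamma_0^{-1/2}$. Since $\det\Gamma_0\le1$, it suffices to show that
\[
\sqrt{\det(I+X)}\ge1+\tfrac12\tr X-5k\|X\|_F^2.
\]
If $\|X\|_F\le\frac12$, this follows from $e^t\ge1+t$ and from $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$. Otherwise the right-hand side is negative, because $1+\frac12\tr X\le(4+\sqrt k)\|X\|_F^2$.
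\end{proof}

We also need to control sums against functions with many symmetries.

\begin{lemma}\label{lem:symmetry}
Let $\Delta$ be a symmetric matrix of size $n+1$ with zero diagonal and $\one^\top\Delta\one=0$. Put $\sigma=\|\Delta\|_F+|\Delta\one|$. Let $U\subset[n+1]$ with $|U|\le2k$. Let $F$ be a function of two, respectively four, indices in $[n+1]$, with $|F|\le1$. If $F$ is invariant under all permutations of $[n+1]$ that fix $U$ pointwise, then
\[
\Bigl|\sum_{v,w}\Delta_{vw}F(v,w)\Bigr|\lesssim\sigma,\qquad\text{respectively}\qquad
\Bigl|\sum_{v,w,v',w'}\Delta_{vw}\Delta_{v'w'}F(v,w,v',w')\Bigr|\lesssim\sigma^2.
\]
\end{lemma}

\begin{proof}
The value of $F$ depends only on which indices are equal to each other and which are equal to given elements of $U$. Expand the indicator of each such pattern using $1_{v\ne w}=1-1_{v=w}$ and $1_{v\notin U}=1-\sum_{u\in U}1_{v=u}$. This writes $F$ as a linear combination of indicators of systems of equalities. There are at most four indices, so the absolute values of the coefficients have sum $\lesssim1$.

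It remains to treat one such indicator. If the system is inconsistent, or identifies the two indices of one factor $\Delta$, the sum vanishes. Otherwise, for two indices the sum has the form $\xi_1^\top\Delta\xi_2$. For four indices it has one of the forms
\[
(\xi_1^\top\Delta\xi_2)(\xi_3^\top\Delta\xi_4),\qquad\langle\Delta\xi_1,\Delta\xi_2\rangle,\qquad\|\Delta\|_F^2.
\]
Here each $\xi_i$ is $\one$ or a coordinate vector. For such vectors $|\Delta\xi_i|\le\sigma$, and $|\xi_i^\top\Delta\xi_j|\le\sigma$ because $\one^\top\Delta\one=0$.
\end{proof}

From now on we assume \eqref{eq:competitor}. Note that $b\ge1$ implies $\delta\ge c/2$ by \eqref{eq:def1}. In that case every bound $X\lesssim1$ gives $X\lesssim\delta$.

\subsection{First reduction: removing the exceptional vectors}

Since $b\lesssim1$, we have $|W|=n+1-b$, and we regard $W$ as a subset of $[n+1]$. Let $x_{vw}=x_{wv}$ be the weight $x_e$ of the edge $\pm(\eps_v-\eps_w)/\sqrt2$, and let it be zero if the system has no such edge. Let $\beta$ be the total weight of the exceptional vectors.

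Extend $H$ by zero to $\EE$, and let $Q$ be the projection onto the orthogonal complement of the markers. Its rank is at most $2b$, and $|Qa_e|^2\ge\frac12$ for exceptional $a_e$. Thus
\begin{equation}\label{eq:beta}
\beta\le2\tr(QH)\le4b\|H\|\lesssim\delta.
\end{equation}
In particular $\beta\le n/2$. On ordered pairs $v\ne w$ we define two probability distributions and their difference,
\[
p_{vw}=\frac{x_{vw}}{2(n-\beta)},\qquad p^0_{vw}=\frac1{n(n+1)},\qquad\Delta=p-p^0.
\]
We claim that
\begin{equation}\label{eq:sigma}
\sigma:=\|\Delta\|_F+|\Delta\one|\ \lesssim\ \sqrt\delta/n.
\end{equation}

If $b=0$, the matrix of $H-I_V$ has off-diagonal entries $-n\Delta_{vw}$ and diagonal entries $n(\Delta\one)_v$. So \eqref{eq:sigma} follows from \eqref{eq:apriori}.

Let $b\ge1$. Then $\|H-I_{\EE}\|_F^2\le\|H-I_V\|_F^2+1+b\lesssim1$. Put $d_v=\sum_wx_{vw}$, and let $\beta_v$ be the weight of the exceptional vectors not orthogonal to $\eps_v$. For distinct $v,w\in W$ we have
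\[
\langle H\eps_v,\eps_w\rangle=-x_{vw}/2,\qquad\langle H\eps_v,\eps_v\rangle=(d_v+\beta_v)/2.
\]
Also $\sum_v\beta_v\le\beta\lesssim1$, and only $b\lesssim1$ indices lie outside $W$. Therefore
\[
\sum_{v,w}x_{vw}^2\lesssim1,\qquad\sum_{v=1}^{n+1}(d_v-2)^2\lesssim1.
\]
The first bound and $\|p^0\|_F\le1/n$ give $\|\Delta\|_F\lesssim1/n$. The second bound and the identity
\[
(\Delta\one)_v=\frac{d_v-2}{2(n-\beta)}+\frac{1+\beta}{(n-\beta)(n+1)}
\]
give $|\Delta\one|\lesssim1/n$. This proves \eqref{eq:sigma}.

For an ordered pair $g=(v,w)$ put $a_g=(\eps_v-\eps_w)/\sqrt2$. If $p_g>0$, then $a_g=\pm a_e$ for some edge $e$, and we put $u_g=\pm u_e$ with the same sign. For the remaining pairs only scalar products among the $a_g$ are needed, and we compute these in $\R^{n+1}$. Let $\Exp_p$ denote expectation over independent pairs $g_1,\dots,g_k$ with law $p$, and define
\[
R'=\Exp_p\,|u_{g_1}\wedge\dots\wedge u_{g_k}|,\qquad R''=\Exp_p\,|a_{g_1}\wedge\dots\wedge a_{g_k}|.
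\]

The number $R'$ is the expectation that defines $R_k(Z)$, conditioned on no $a_{e_l}$ being exceptional. Lemma~\ref{lem:Taylor} with $\Gamma_0=I$ gives
\[
0\le1-|u_{e_1}\wedge\dots\wedge u_{e_k}|\lesssim\sum_{i<j}\langle u_{e_i},u_{e_j}\rangle^2.
\]
Splitting $1-R_k(Z)$ according to whether an exceptional vector occurs, we get
\[
R'-R_k(Z)\lesssim\sum_{l=1}^k\sum_{i<j}\Exp\bigl(\langle u_{e_i},u_{e_j}\rangle^2\,1_{\{a_{e_l}\text{ exceptional}\}}\bigr).
\]
In each term one of $i,j$ differs from $l$. Averaging over that index first bounds the term by $(\|G\|/n)(\beta/n)$. By \eqref{eq:apriori} and \eqref{eq:beta},
\begin{equation}\label{eq:red1}
R'-R_k(Z)\lesssim\delta/n^2.
\end{equation}

\subsection{Second reduction: making the directions regular}

In this step we replace $R'$ by $R''$. For pairs $g,h$ in the support of $p$ put
\[
\eta(g,h)=\langle u_g,u_h\rangle-\langle a_g,a_h\rangle=\langle u_g-a_g,u_h\rangle+\langle a_g,u_h-a_h\rangle,
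\]
and abbreviate $\eta=\eta(g_1,g_2)$. Since $\beta\le n/2$, estimate \eqref{eq:apriori} gives
\begin{equation}\label{eq:eta}
\Exp_p\,\eta^2\le\frac8{n^2}\bigl(\|G\|+\|H\|\bigr)\sum_ex_e|u_e-a_e|^2\lesssim\frac\delta{n^2}.
\end{equation}

Let $\Gamma_0$ be the Gram matrix of $a_{g_1},\dots,a_{g_k}$. It is invertible exactly when $g_1,\dots,g_k$ are distinct edges of a forest, and then $\|\Gamma_0^{-1}\|\le2k^2$. Indeed, if $y=\sum_i\theta_ia_{g_i}$, then $\pm\theta_i/\sqrt2$ is the sum of the at most $k$ coordinates of $y$ on one side of $g_i$ in its tree. So $\theta_i^2\le2k|y|^2$.

Define $\Omega(g_1,\dots,g_k)=\sqrt{\det\Gamma_0}\,(\Gamma_0^{-1})_{12}$ if $\Gamma_0$ is invertible, and $\Omega=0$ otherwise. Then $|\Omega|\le2k^2$. We apply Lemma~\ref{lem:Taylor} when $\Gamma_0$ is invertible, and use $|u_{g_1}\wedge\dots\wedge u_{g_k}|\ge0$ when it is not. Taking expectations and using \eqref{eq:eta}, we obtain
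\begin{equation}\label{eq:linear}
R''-R'\lesssim\bigl|\Exp_p(\Omega\eta)\bigr|+\delta/n^2.
\end{equation}

To estimate the linear term, put $p^s=p^0+s\Delta$ for $s\in[0,1]$. Let $K_s(g,h)$ be the expectation of $\Omega(g,h,g_3,\dots,g_k)$ over independent $g_3,\dots,g_k$ with law $p^s$. Then $\Exp_p(\Omega\eta)=\Exp_p(K_1\eta)$. When all pairs but one are fixed, $\Omega$ is invariant under the permutations that fix their endpoints. Hence the first part of Lemma~\ref{lem:symmetry} gives $|\partial_sK_s|\lesssim\sigma$, and so $|K_1-K_0|\lesssim\sigma$.

The kernel $K_0$ is invariant under all permutations of $[n+1]$, and it changes sign when $g$ or $h$ is reversed. If $g$ and $h$ are disjoint, a transposition reverses $g$ and fixes $h$, so $K_0(g,h)=0$. If they share one endpoint, then $K_0(g,h)=\kappa\langle a_g,a_h\rangle$ for a single constant $\kappa$ with $|\kappa|\le4k^2$. If they share both endpoints, then $\eta(g,h)=0$. With $\gamma=\langle a_{g_1},a_{g_2}\rangle$ we therefore have $K_0\eta=\kappa\gamma\eta$ in all cases. By \eqref{eq:sigma} and \eqref{eq:eta},
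\begin{equation}\label{eq:kernel}
\bigl|\Exp_p(\Omega\eta)\bigr|\lesssim|\Exp_p(\gamma\eta)|+\sigma\,\Exp_p|\eta|\lesssim|\Exp_p(\gamma\eta)|+\delta/n^2.
\end{equation}

If $b=0$, there are no exceptional vectors. The identity $2\gamma\eta=\langle u_{g_1},u_{g_2}\rangle^2-\gamma^2-\eta^2$ and the equalities $\tr G=\tr H=n$ then give
\[
2\,\Exp_p(\gamma\eta)=\frac{\|G-I\|_F^2-\|H-I\|_F^2}{n^2}-\Exp_p\,\eta^2.
\]
Thus $|\Exp_p(\gamma\eta)|\lesssim\delta/n^2$. If $b\ge1$, we use $\Exp_p\gamma^2\le4\|H\|_F^2/n^2\lesssim1/n$ and the Cauchy--Schwarz inequality. They give $|\Exp_p(\gamma\eta)|\lesssim\sqrt\delta\,n^{-3/2}\lesssim\delta\,n^{-3/2}$. In both cases \eqref{eq:linear} and \eqref{eq:kernel} yield
\begin{equation}\label{eq:red2}
R''-R'\lesssim\delta\,n^{-3/2}.
\end{equation}

\subsection{Third reduction: making the weights uniform}

Consider the polynomial
\[
\psi(s)=\Exp_{p^s}|a_{g_1}\wedge\dots\wedge a_{g_k}|.
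\]
We have $\psi(0)=R_k(P_n)$ and $\psi(1)=R''$. Under $p^0$ the conditional expectation given $g_1$ does not depend on $g_1$. As the entries of $\Delta$ sum to zero, $\psi'(0)=0$. Furthermore,
\[
\psi''(s)=k(k-1)\,\Exp_{p^s}\sum_{g,h}\Delta_g\Delta_h\,|a_g\wedge a_h\wedge a_{g_3}\wedge\dots\wedge a_{g_k}|.
\]
Apply the second part of Lemma~\ref{lem:symmetry}, with $U$ the set of endpoints of $g_3,\dots,g_k$. It gives $|\psi''(s)|\lesssim\sigma^2$ on $[0,1]$. By \eqref{eq:sigma},
\begin{equation}\label{eq:red3}
R_k(P_n)-R''\lesssim\delta/n^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:competitor}. Adding \eqref{eq:red1}, \eqref{eq:red2} and \eqref{eq:red3}, we find an absolute constant $C$ with
\[
R_k(P_n)-R_k(Z)\le k^C\delta\,n^{-3/2}.
\]
On the other hand, \eqref{eq:def3} applied to $P_n$ gives $R_k(P_n)\ge\frac12$ for $n\ge k^2$. Also $0\le k\delta/n\le1$ by Lemma~\ref{lem:apriori}. So \eqref{eq:competitor} implies
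\[
R_k(P_n)-R_k(Z)\ge\tfrac12\bigl(1-e^{-k\delta/n}\bigr)\ge\frac{k\delta}{4n}.
\]
For $n>16k^{2C}$ the two estimates force $\delta=0$. By Theorem~\ref{thm:k=1}, $Z$ is then similar to $P_n$. Hence \eqref{eq:main} is strict for all other space-filling zonotopes.
\end{proof}

\begin{rem}\label{rem:surface}
Theorem~\ref{thm:main} does not extend to $k=n-1$. Let $A$ be a unimodular system with $\tau$ bases, placed so that $\sum_{a\in A}aa^\top=I$, and let $Z=\sum_{a\in A}[0,a]$. For a basis $B$ and $a\in B$, let $m(B,a)$ be the number of vectors of $A$ that complete $B\setminus\{a\}$ to a basis. This number is also the squared length of the vector dual to $a$ in $B$. Since all bases have determinant $\pm\tau^{-1/2}$, formula \eqref{eq:Vk} gives
\[
\frac{V_{n-1}(Z)}{\vol(Z)^{(n-1)/n}}=n\,\tau^{1/(2n)}\;\Exp\,m(B,a)^{-1/2},
\]
where the pair $(B,a)$ is uniformly distributed.

For the permutohedron, $\tau=(n+1)^{n-1}$, and $m(B,a)=n$ whenever the edge $a$ contains a leaf of the tree $B$. So the quotient is at least $(1/e-o(1))n$. For the cographic system of $K_q$ we have $n=\binom{q-1}2$ and $\tau=q^{q-2}$, and $m(B,a)$ is the length of a fundamental cycle. A given path with $j$ edges lies in a uniform spanning tree of $K_q$ with probability $(j+1)/q^j$. Hence this length tends to infinity in probability, and the quotient is $o(n)$.
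\end{rem}

\begin{rem}
Our estimates treat every forest with $k$ edges as the worst case, although for $k$ much smaller than $n$ a random forest has mostly small components. We leave open whether \eqref{eq:main} holds for all $k\le\theta n$ with an absolute constant $\theta>0$.
\end{rem}

\end{document}
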